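\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\BL}{\mathfrak{B}(L)}
\newcommand{\ray}{\text{---}}
\newcommand{\zero}{\boldsymbol{0}}

\begin{document}

\title{On the universal completion of $\mathrm{C}(L)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mozo Carollo's theorem that, for a completely regular frame $L$, the continuous real functions on the Booleanization of $L$ form the universal completion of the Riesz space $\mathrm{C}(L)$. Dedekind completeness and lateral completeness follow together from one inequality, and order density requires only one non-zero function. The proof uses no completeness theorem, no representation theorem and no theory of essential extensions. It also identifies all the frames for which the conclusion holds.
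\end{abstract}

\maketitle

\section*{Introduction}

In pointfree topology a complete Boolean algebra counts as a space and carries continuous real functions of its own. This applies in particular to the Booleanization $\BL$ of a frame $L$, and every function on $L$ restricts to a function on $\BL$. The purpose of this note is to prove, by as elementary an argument as we can, that this restriction is a universal completion.

A Riesz space $U$ is \emph{Dedekind complete} if its non-empty subsets with an upper bound have suprema. It is \emph{laterally complete} if the non-empty disjoint subsets of its positive cone $U^+$ have suprema, where \emph{disjoint} means that distinct members have meet $0$. When both properties hold, $U$ is \emph{universally complete}. A \emph{universal completion} of a Riesz space $R$ is a Riesz embedding $\mu$ of $R$ into a universally complete $U$ which is \emph{order dense}, in the sense that
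\[
h=\bigvee\{\mu(f)\mid f\in R,\ 0\le\mu(f)\le h\}\qquad\text{for all }h\in U^+.
\]
For Archimedean $R$ the classical construction, due to Maeda and Ogasawara, uses extended real functions on a Stone space (see \cite{LZ}). The case $R=\CC(X)$ was made explicit by Anderson \cite{An} and by van der Walt \cite{W}. Mozo Carollo \cite[Theorem 3.2]{MC} proved that for every completely regular frame $L$ the restriction map
\[
\Upsilon\colon\CC(L)\to\CC(\BL)
\]
is a universal completion. This can also be extracted from the theory of essential extensions of $\ell$-groups: $\Upsilon$ is a maximal essential extension (see \cite[Section 7]{BHW} and \cite{BHa}), and such extensions were described by Conrad \cite{Co}.

Our main simplification concerns the completeness of $\CC(B)$ for a Boolean frame $B$. In \cite{MC}, Dedekind completeness is imported from the pointfree Stone--Nakano theorem of Banaschewski and Hong \cite{BHo}, on which \cite[Section 6]{BHW} also relies. Lateral completeness is then proved separately, using discrete families, a distributive law for co-discrete systems and a case analysis over a cover. Fremlin's account of the same space, which he calls $L^0(B)$, also treats the two properties separately \cite[\S\S364, 368]{F}. We observe that bounded sets and disjoint sets have a feature in common: \emph{the whole set is bounded on the region where any one of its members is positive}. Over a Boolean frame this alone produces a supremum, in a few lines.

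The other two steps are shortened by standard devices. Functoriality replaces the computations with double pseudocomplements in \cite[Proposition 3.1]{MC}. For order density, \cite{MC} builds a two-parameter family of minorants of a given function and estimates their supremum at each level. Here a single minorant and an exhaustion argument suffice.

Section 1 collects the definitions. The only facts we quote without proof are the elementary properties of the Booleanization and the Riesz space structure of $\CC(L)$, both recalled there. Completeness is proved in Section 2 and the theorem in Section 3. Section 4 determines how much of complete regularity is needed.

\section{Background}

\subsection{Frames}
Our reference for frames is \cite{PP}. We write $a^*$ for the pseudocomplement of $a$, and $b\prec a$ for $b^*\vee a=1$, which implies $b\le a$. An element $b$ is \emph{completely below} $a$ if there are elements $c_r$, $r\in\Q\cap[0,1]$, with $b\le c_0$, $c_1\le a$ and $c_r\prec c_s$ for $r<s$. A frame is \emph{completely regular} if each element is the join of those completely below it. It is \emph{Boolean} if $a\vee a^*=1$ for all $a$, and in that case $\prec$ coincides with $\le$.

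The \emph{Booleanization} $\BL=\{a\in L\mid a=a^{**}\}$ is a Boolean frame with the order, bottom and top of $L$. The map $\beta\colon L\to\BL$, $\beta(a)=a^{**}$, is a frame homomorphism, and $a\le\beta(a)$.

\subsection{Continuous real functions}
The letters $p,q,r,s$ always stand for rationals. Following \cite{B,GKP}, $\CC(L)$ is the set of homomorphisms from the frame of reals into $L$. Thus an element $f\in\CC(L)$ amounts to a family of elements $f(p,\ray)$, $f(\ray,p)$ of $L$, to be read as ``$f>p$'' and ``$f<p$'', satisfying
\begin{itemize}
\item[(r1)] $f(p,\ray)\wedge f(\ray,q)=0$ for $p\ge q$,
\item[(r2)] $f(p,\ray)\vee f(\ray,q)=1$ for $p<q$,
\item[(r3)] $f(p,\ray)=\bigvee_{r>p}f(r,\ray)$,
\item[(r4)] $f(\ray,q)=\bigvee_{s<q}f(\ray,s)$,
\item[(r5)] $\bigvee_p f(p,\ray)=1$,
\item[(r6)] $\bigvee_q f(\ray,q)=1$.
\end{itemize}
The elements $f(p,\ray)$ determine $f$, and the order of $\CC(L)$ is
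\begin{equation}\label{order}
f\le g\iff f(p,\ray)\le g(p,\ray)\ \text{ for all }p.
\end{equation}
The constant function $\boldsymbol q$ has $\boldsymbol q(p,\ray)=1$ for $p<q$ and $\boldsymbol q(p,\ray)=0$ otherwise. Hence
\begin{equation}\label{const}
f\le\boldsymbol q\iff f(q,\ray)=0,\qquad
f\ge\zero\iff f(p,\ray)=1\text{ for all }p<0.
\end{equation}

\subsection{Scales}
A \emph{scale} in $L$ is a map $\sigma\colon\Q\to L$ with $\sigma(s)\prec\sigma(r)$ for $r<s$ and $\bigvee_p\sigma(p)=1=\bigvee_p\sigma(p)^*$. It defines a function $f\in\CC(L)$ by
\[
f(p,\ray)=\bigvee_{r>p}\sigma(r),\qquad f(\ray,q)=\bigvee_{s<q}\sigma(s)^*
\]
(see \cite{GKP}). Indeed, (r1) holds because $\sigma$ is antitone, (r2) holds because $\sigma(r)\vee\sigma(s)^*=1$ for $p<r<s<q$, and (r3)--(r6) are immediate.

\subsection{Algebraic operations on $\CC(L)$}
With the order \eqref{order}, $\CC(L)$ is a Riesz space with zero $\zero$ (see \cite{B} and \cite[Section 3]{BHW}). Its operations satisfy
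\begin{equation}\label{ops}
\begin{aligned}
(f\wedge g)(p,\ray)&=f(p,\ray)\wedge g(p,\ray),\\
(f\vee g)(p,\ray)&=f(p,\ray)\vee g(p,\ray),\\
(f+g)(p,\ray)&=\textstyle\bigvee_r\bigl(f(r,\ray)\wedge g(p-r,\ray)\bigr),\\
(\lambda f)(p,\ray)&=\textstyle\bigvee_{r>p/\lambda}f(r,\ray)\qquad(0<\lambda\in\R).
\end{aligned}
\end{equation}

\section{Continuous real functions on Boolean frames}

The natural candidate for the supremum of a set of functions is obtained by taking joins level by level, as in \cite[\S364]{F} and \cite[Section 4]{BHW}. The only real question is whether this candidate is finite. We settle it for bounded sets and disjoint sets at once.

\begin{proposition}\label{complete}
If $B$ is a Boolean frame, then $\CC(B)$ is universally complete.
\end{proposition}

\begin{proof}
Let $F$ be a non-empty subset of $\CC(B)$ which either has an upper bound $u$ or is a disjoint subset of $\CC(B)^+$. Put
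\[
\sigma(p)=\bigvee_{g\in F}g(p,\ray)\qquad\text{and}\qquad e=\bigvee_p\sigma(p)^*.
\]
We claim that $e=1$. Fix $f\in F$, and in the disjoint case take $u=f$. Then
\begin{equation}\label{key}
f(0,\ray)\wedge\sigma(p)\le u(p,\ray)\qquad\text{for all }p\ge0.
\end{equation}
In the bounded case this holds because $\sigma(p)\le u(p,\ray)$. In the disjoint case it holds because $f(0,\ray)\wedge g(p,\ray)\le(f\wedge g)(0,\ray)=0$ for all $g\neq f$ in $F$.

By \eqref{key} and (r1), $f(0,\ray)\wedge u(\ray,p)\le\sigma(p)^*$. Joining over $p\ge0$ and using (r6), we get $f(0,\ray)\le e$. Since $f\in F$ was arbitrary, $\sigma(0)\le e$, and so
\[
e\ge\sigma(0)\vee\sigma(0)^*=1.
\]

Moreover, $\sigma$ is antitone, and $\bigvee_p\sigma(p)=1$ by (r5). As $B$ is Boolean, $\sigma$ is therefore a scale. By (r3), the function $v$ that it defines has $v(p,\ray)=\sigma(p)$ for all $p$. Hence $v=\bigvee F$ by \eqref{order}.
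\end{proof}

\section{The universal completion of $\CC(L)$}

For any frame $L$, define $\Upsilon\colon\CC(L)\to\CC(\BL)$ by $\Upsilon(f)=\beta\circ f$. The next two statements are well known, and we include their proofs so that the argument is complete.

\begin{proposition}\label{embedding}
$\Upsilon$ is an injective Riesz homomorphism.
\end{proposition}

\begin{proof}
The right-hand sides of \eqref{ops} involve only finite meets and arbitrary joins, which $\beta$ preserves. So $\Upsilon$ preserves $\wedge$, $\vee$, $+$ and positive scalar multiples, and is a Riesz homomorphism. If $\Upsilon(f)=\zero$, then $f(0,\ray)\le\beta(f(0,\ray))=0$, so $f\le\zero$ by \eqref{const}. The same applies to $-f$, whence $f=\zero$.
\end{proof}

\begin{lemma}\label{bump}
If $L$ is completely regular and $0\ne a\in L$, then $0\neq g(0,\ray)\le a$ for some $g\in\CC(L)^+$.
\end{lemma}

\begin{proof}
Some $b\ne0$ is completely below $a$, with witnesses $c_r$. Put $c_r=0$ for $r<0$ and $c_r=1$ for $r>1$. Then $p\mapsto c_{1-p}$ is a scale, and its function $g$ has $g(p,\ray)=\bigvee_{r<1-p}c_r$. Thus $g\ge\zero$ by \eqref{const}, and $b\le g(0,\ray)\le a$.
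\end{proof}

We now truncate such a function by a constant, as in \cite[Section 5.1]{BHW}, and apply the usual exhaustion argument for order density (compare \cite[Theorem 1.34]{AB}).

\begin{theorem}[{\cite[Theorem 3.2]{MC}}]\label{main}
If $L$ is a completely regular frame, then $\Upsilon\colon\CC(L)\to\CC(\BL)$ is the universal completion of $\CC(L)$.
\end{theorem}

\begin{proof}
By Propositions \ref{complete} and \ref{embedding}, only order density remains. Let $h\in\CC(\BL)^+$ and
\[
F=\{\Upsilon(f)\mid f\in\CC(L),\ \zero\le\Upsilon(f)\le h\}.
\]
By Proposition \ref{complete}, $v=\bigvee F$ exists. Suppose that $k=h-v\ge\zero$ is not $\zero$. By \eqref{const} and (r3), $k(q,\ray)\ne0$ for some $q>0$. Lemma \ref{bump} gives $g\in\CC(L)^+$ with
\[
0\ne g(0,\ray)\le k(q,\ray).
\]
Replacing $g$ by $g\wedge\boldsymbol q$ does not change $g(0,\ray)$, so we may assume that $g\le\boldsymbol q$.

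Then $g(p,\ray)\le k(p,\ray)$ for all $p$. Indeed, the right side is $1$ for $p<0$, the left side is $0$ for $p\ge q$, and for $0\le p<q$ we have
\[
g(p,\ray)\le g(0,\ray)\le k(q,\ray)\le k(p,\ray).
\]
Applying $\beta$, which fixes $k(p,\ray)$, gives $\zero\le\Upsilon(g)\le h-v$. Hence $F+\Upsilon(g)\subseteq F$, and taking suprema yields $v+\Upsilon(g)\le v$. So $\Upsilon(g)=\zero$ although $g\ne\zero$, contrary to Proposition \ref{embedding}. Therefore $h=v$.
\end{proof}

For a space $X$ with frame of open sets $\mathcal OX$, the Riesz spaces $\CC(X)$ and $\CC(\mathcal OX)$ are isomorphic \cite{B}. The classical case is thus included.

\begin{corollary}
Let $X$ be a completely regular space and $B$ its Boolean frame of regular open sets. Then $\CC(B)$ is the universal completion of $\CC(X)$.
\end{corollary}

\section{The role of complete regularity}

Complete regularity entered only once, when Lemma \ref{bump} was applied to an element of $\BL$. The property used at that point is also necessary.

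\begin{proposition}
For an arbitrary frame $L$, the following are equivalent.
\begin{enumerate}
\item $\Upsilon\colon\CC(L)\to\CC(\BL)$ is the universal completion of $\CC(L)$.
\item For each $0\ne a\in\BL$ there is $g\in\CC(L)^+$ with $0\ne g(0,\ray)\le a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(2)$\implies$(1): Use (2) in place of Lemma \ref{bump} in the proof of Theorem \ref{main}.

(1)$\implies$(2): Consider the scale in $\BL$ with value $1$ for $p<0$, value $a$ for $0\le p<1$ and value $0$ for $p\ge1$. It defines a function $h\ge\zero$ with $h(0,\ray)=a$, so $h\ne\zero$. By order density there is $g\in\CC(L)$ with $\zero<\Upsilon(g)\le h$. Then $g>\zero$ by Proposition \ref{embedding}, and $0\ne g(0,\ray)\le\Upsilon(g)(0,\ray)\le a$.
\end{proof}

\begin{remark}
Condition (2) is strictly weaker than complete regularity, since the three-element chain satisfies it. It does not hold in every frame. On the space $\{x,y,z\}$ whose proper non-empty open sets are $\{x\}$, $\{y\}$ and $\{x,y\}$, all continuous real functions are constant, while $\{x\}$ is regular open.
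\end{remark}

\end{document}
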